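\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tor}{\mathrm{tor}}
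\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Higher codimension Iwasawa theory in arbitrary rank]
{Selmer groups and $p$-adic $L$-functions of supersingular elliptic curves
in arbitrary rank and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka related ideals generated by signed $p$-adic $L$-functions to quotients of the top exterior power of a Selmer module.
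We extend his exact sequence to every exterior degree, and so reach the Selmer modules themselves in every rank.
Under a pseudo-nullity hypothesis, algebraic $p$-adic $L$-functions then determine the fine Selmer module in codimension at least three up to isomorphism.
In rank at least three the signed functions suffice, up to duality, under an explicit genericity condition.
We also prove a cycle formula in every codimension, a bound valid for every family of signs, and a duality theorem with no condition on residue degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A main conjecture describes a Selmer module in codimension one, and says nothing about pseudo-null modules.
Bleher et al.~\cite{BCG1} showed that a pair of $p$-adic $L$-functions can measure such modules in codimension two.
Lei and Palvannan \cite{LP} found the corresponding formula for supersingular elliptic curves over imaginary quadratic fields, with a view to the pseudo-nullity conjecture of Coates and Sujatha \cite{CS} for fine Selmer groups.

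Both formulas come from a module of rank one.
For a module of rank $l>1$, the paper \cite{BCG2} works instead with a quotient of its $l$-th exterior power.
Kataoka \cite{Kat1, Kat2} refined the resulting identities of cycles to exact sequences over equivariant Iwasawa algebras.
For elliptic curves, \cite[Theorems 1.1 and 1.3]{Kat2} are the most general results of this kind known to us.
The exterior quotient there is identified with a Selmer module only when $l=1$.
Moreover, for $l>1$ the modules of interest may well have codimension greater than two (compare the discussion before \cite[Theorem B]{BCG2}), and then second Chern classes do not see them.

The present paper strengthens \cite{Kat2} in four ways.
\begin{itemize}
\item
The exact sequence is extended from exterior degree $l$ to all degrees $1\le k\le l$.
Degree one describes the Selmer modules themselves, for every $l$.
At the primes where the local condition varies, the reduction type and the local field are arbitrary.
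\item
The duality theorem is proved without the condition $(\star)$ on residue degrees in \cite[Theorem 1.3]{Kat2}.
A new local term appears exactly when $(\star)$ fails.
\item
The codimension two formula is extended to an equality in codimension $l+1$, and to an inequality for every family of signs in every codimension $\ge 2$.
\item
For $l\ge3$, the strict Selmer module and its dual counterpart are recovered from the signed functions alone, provided those functions are sufficiently generic.
\end{itemize}
As in \cite{Kat2}, all $p$-adic $L$-functions are algebraic; no main conjecture is assumed or proved.

We use the determinant map of \cite{Kat1} and the comparison with reflexive hulls from \cite{BCG1}.
Collecting $p$-adic $L$-functions in one alternating form is an idea of Perrin-Riou \cite{PR}.
Two further tools come from outside Iwasawa theory: matrix Schubert varieties \cite{Ful, KM}, and the theorem of Hartfiel and Loewy \cite{HL, Loe} on principal minors.

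\subsection{Notations}

Throughout, $p$ is an odd prime, $E$ is an elliptic curve over a number field $F$, and $K_\infty/F$ is an abelian $p$-adic Lie extension containing $\mu_{p^\infty}$.
The ring $\RR=\Z_p[[\Gal(K_\infty/F)]]$ is a finite product of reduced Gorenstein local rings, flat over $\Z_p$.
Its standard involution is $\iota$.
For a finitely generated module $N$ we put $E^i(N)=\Ext^i(N,\RR)$, $N^*=E^0(N)$ and $N_{/\tor}=N/N_{\tor}$.
The length of $N_\qu$ is $\ell_\qu(N)$, and $\codim N$ is the height of the annihilator.
Thus $E^i(N)=0$ for $i<\codim N$.
The largest submodule of codimension $\ge3$ is written $N_{[3]}$.

Fix a set $P$ of $p$-adic primes of $F$ and put $l=\sum_{\pe\in P}[F_\pe:\Q_p]$.
Let $\fX_S^{\rel}$ be the dual Selmer group with no condition at $P$ and at an auxiliary set $S$, and with a fixed ordinary or signed condition at every other $p$-adic prime.
The details are in \S\ref{sec:def}, together with Assumption \ref{ass}, which is always in force and follows from the hypotheses of \cite{Kat2}.
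The module $\fX_S^{\rel}$ has generic rank $l$.
With $K_{\infty,v}=K_\infty\otimes_FF_v$, put
\[
\fY=E^1(\fX_S^{\rel}),\qquad
H_\pe=H^1(K_{\infty,\pe},E[p^\infty])^\vee,\qquad
H=\bigoplus_{\pe\in P}H_\pe .
\]
Let $\phi:H\to\fX_S^{\rel}$ be dual to localization.
A submodule $D\subset H$ defines a local condition at $P$, with dual Selmer group $\fX_S^D=\fX_S^{\rel}/\phi(D)$.
The strict condition gives $\fX_S^0=\fX_S^H$.
In \S\ref{subsec:L} we define a linear form
\[
\LL:\ext{l}H\to\RR
\]
such that $\LL(x_1\wedge\dots\wedge x_l)$ generates $\Fitt(\fX_S^D)$ for $D=\sum_i\RR x_i$.
These values are the algebraic $p$-adic $L$-functions.

We call a $p$-adic prime $\pe$ \emph{signed} if $F_\pe=\Q_p$ and $E$ has good reduction at $\pe$ with $a_\pe(E)=0$.
The \emph{signed case} is the one where all primes in $P$ are signed.
Then every $\delta\in\{0,1,+,-,\rel\}^P$ gives a submodule $D^\delta\subset H$ and a module $\fX_S^\delta$, and every \emph{multi-sign} $\epsilon\in\{+,-\}^P$ gives a function $\LL^\epsilon$.
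Our $\fX_S^{\rel}$, $\fX_S^1$, $\fX_S^0$ carry the indices $\overline\epsilon$, $\underline\epsilon$, $\eta$ in \cite{Kat2}.

\subsection{The first main result}

For $1\le k\le l$, define
\[
\Theta_k:\ext{k}H\to\bigl(\ext{l-k}H\bigr)^*,\qquad \Theta_k(x)(y)=\LL(x\wedge y).
\]
If $H$ is free, as it is in the signed case, this is a matrix whose non-zero entries are $p$-adic $L$-functions.
For submodules $D_1,\dots,D_n\subset H$, put
\[
\ZZ_k(D_1,\dots,D_n)=\left(\frac{(\ext{l-k}H)^*}{\sum_i\Theta_k(\ext{k}D_i)}\right)_{\tor}.
\]
This module depends only on $\LL$ and on local data.

\begin{thm}\label{thm:main}
Let $1\le k\le l$, and suppose that $\fX_S^{D_1}$ is torsion.
There is an exact sequence
\[
0\to\frac{(\ext{k}\fX_S^{\rel})_{/\tor}}{\sum_{i=1}^n\ext{k}D_i}
\to\ZZ_k(D_1,\dots,D_n)\to\EE_k\to0,
\]
where $\EE_k$ does not depend on the $D_i$.
One has $\EE_l=\RR/\Fitt(\fY)$.
If $\codim\fY\ge k+1$, then $\EE_k\simeq E^{k+1}(\Sym^k\fY)$.
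\end{thm}

The denominator on the left is the sum of the images.
For $k=l$ and $D_i=D^{\epsilon_i}$, the middle term is $\RR/(\LL^{\epsilon_1},\dots,\LL^{\epsilon_n})$, and the sequence is \cite[Theorem 1.1]{Kat2}.
The other extreme $k=1$ gives the following.

\begin{cor}\label{cor:main}
Suppose that $l\ge1$ and that $\fY$ is pseudo-null.
For every $D\subset H$ such that $\fX_S^D$ is torsion, there is an exact sequence
\[
0\to\fX_S^D\to\ZZ_1(D)\to E^2(\fY)\to0 .
\]
It induces $(\fX_S^D)_{[3]}\simeq\ZZ_1(D)_{[3]}$.
If $\codim\fY\ge3$, then $\fX_S^D\simeq\ZZ_1(D)$.
\end{cor}

The case $l=1$, $D=D^1$ is \cite[Corollary 1.2(2)]{Kat2}, which has the same pseudo-nullity hypothesis.

\subsection{The second main result}

Next we describe $\fY$.
Let $P^+$ be the set of signed primes outside $P$ at which the fixed sign is $+$.
For a signed prime $\pe$, choose a topological generator $\gamma_\pe$ of the inertia group in $\Gal(K_\infty/F)$, which is isomorphic to $\Z_p^\times$, and a Frobenius lift $\varphi_\pe$.
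Put
\[
\tau_\pe=\gamma_\pe-1,\qquad u_\pe=\varphi_\pe+\varphi_\pe^{-1},\qquad
\TT_v=E(K_{\infty,v})[p^\infty]^\vee .
\]
The module $\widehat\fX^0$ below is introduced in Definition \ref{defn:Sel}.
It is the primitive dual Selmer group with the strict condition at $P$.
Its $+$ condition is modified at those $\pe\in P^+$ whose residue degree in $K_\infty/F$ is finite and divisible by $4$.

\begin{thm}\label{thm:dual}
For any $P$, possibly empty, there is an exact sequence
\[
0\to(\widehat\fX^0)^\iota\to\fY\to
\bigoplus_{v\in S\cup P}\TT_v^\iota\oplus
\bigoplus_{v\nmid p\infty,\ v\notin S}E^2(\TT_v)\oplus
\bigoplus_{\pe\in P^+}\frac{\RR}{(\tau_\pe,u_\pe)}\to0 .
\]
The summand $\RR/(\tau_\pe,u_\pe)$ is non-zero if and only if $4$ divides the (possibly infinite) residue degree of $K_\infty/F$ at $\pe$.
\end{thm}

Here $\TT_\pe=0$ for signed $\pe$, and the summand $E^2(\TT_v)$ vanishes when $E$ has good reduction at $v$.

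\subsection{The third main result}

In the rest of the introduction we are in the signed case and use only the signed functions.
Let $e_\qu(I)$ be the Hilbert--Samuel multiplicity of $I\RR_\qu$.
It equals $\ell_\qu(\RR/I)$ when $I\RR_\qu$ is a complete intersection.

\begin{thm}\label{thm:ineq}
Let $\epsilon_1,\dots,\epsilon_n$ be any multi-signs, and let $\qu$ be a minimal prime of $I=(\LL^{\epsilon_1},\dots,\LL^{\epsilon_n})$ of height $h\ge2$.
Then
\[
e_\qu(I)\ \ge\ \ell_\qu(\fX_S^1)+\ell_\qu(\fY)
+(2^{h-1}-2)\,\ell_\qu\!\left(\frac{\RR}{\Fitt(\fX_S^1)+\Fitt(\fY)}\right).
\]
\end{thm}

So the two-term formula of \cite{LP} cannot hold at a prime of height $\ge3$ that lies in the supports of both modules.
For chains of multi-signs we find the missing terms exactly.

Number the primes of $P$ as $\pe_1,\dots,\pe_l$.
Start from any multi-sign $\epsilon_0$, and obtain $\epsilon_i$ from $\epsilon_{i-1}$ by changing the sign at $\pe_i$.
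For $i<j$, let $\underline\epsilon_{ij}$ (resp.~$\overline\epsilon_{ij}$) be $\epsilon_i$ with the entries at $\pe_{i+1},\dots,\pe_j$ replaced by $1$ (resp.~$\rel$).
For $T\subset\{1,\dots,l\}$, put
\[
\fa_T=\sum_{\{i+1,\dots,j\}\subset T}\Fitt\bigl(\fX_S^{\underline\epsilon_{ij}}\bigr)
+\sum_{\{i+1,\dots,j\}\cap T=\emptyset}\Fitt\bigl(E^1(\fX_S^{\overline\epsilon_{ij}})\bigr),
\]
where $0\le i<j\le l$ in both sums.

\begin{thm}\label{thm:chain}
Let $I=(\LL^{\epsilon_0},\dots,\LL^{\epsilon_l})$ with $l\ge1$.
\begin{itemize}
\item[(1)]
At every minimal prime $\qu$ of $I$ of height $l+1$,
\[
\ell_\qu(\RR/I)=\ell_\qu(\fX_S^1)+\ell_\qu(\fY)
+\sum_{\emptyset\ne T\subsetneq\{1,\dots,l\}}\ell_\qu(\RR/\fa_T).
\]
\item[(2)]
If $I$ has height $\ge l+1$, there is an exact sequence
\[
0\to\Sym^l\fX_S^1\to
\frac{(\ext{l}\fX_S^{\rel})_{/\tor}}{\sum_{i=0}^l\ext{l}D^{\epsilon_i}}\to\WW\to0 .
\]
Here $\WW$ is zero or Cohen--Macaulay of codimension $l+1$, and $\ell_\qu(\WW)$ is the last sum in {\rm(1)}.
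\end{itemize}
\end{thm}

For $l=1$ the last sum is empty, and (1) is the signed formula of Lei and Palvannan.

\subsection{The fourth main result}

Corollary \ref{cor:main} uses all $\binom{2l}{l}$ coordinates of $\LL$.
One would like to use only the $2^l$ signed functions.
We work with their modifications $\tL^\epsilon$, obtained by the triangular substitution \eqref{eq:tilde}, which removes forced congruences.

Let $\Lambda$ be the quotient of $\RR$ by a minimal prime.
It is a power series ring over a $p$-adic integer ring; let $Q$ be its fraction field.
Put $X=\fX_S^0\otimes_\RR\Lambda$ and $Y=\fY\otimes_\RR\Lambda$, and take duals and $E^i$ over $\Lambda$ in this subsection.
Suppose that $\tL^{\epsilon_0}$ has non-zero image in $\Lambda$.
For $U\subset P$, let $L_U\in\Lambda$ be the image of $\tL^\epsilon$, where $\epsilon$ differs from $\epsilon_0$ exactly on $U$.
For $\emptyset\ne J\subsetneq P$, form the matrix
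\[
\mathbb{L}_J=(L_{U\cup U'})_{U\subset J,\ U'\subset P\setminus J}.
\]
Call $G\in M_l(Q)$ \emph{admissible} if all its minors lie in $L_\emptyset^{-1}\Lambda$ and its principal minor on each $U\subset P$ is $L_U/L_\emptyset$.
Put $\NN(G)=N^{**}/N$, where $N=\Lambda^l+G\Lambda^l\subset Q^l$.
All of this is defined from the signed functions alone.

\begin{thm}\label{thm:signed}
Let $l\ge3$, and suppose the following for all $\emptyset\ne J\subsetneq P$.
\begin{itemize}
\item[(a)] No prime element of $\Lambda$ divides all $2\times2$ minors of $\mathbb{L}_J$.
\item[(b)] If $2\le\#J\le l-2$, then $\mathbb{L}_J$ has rank at least $3$.
\end{itemize}
Then $X$ and $Y$ are pseudo-null, and admissible matrices exist.
Any admissible $G$, replaced by ${}^tG$ if necessary, fits into exact sequences
\[
0\to X\to\NN(G)\to E^2(Y)\to0,\qquad
0\to Y\to\NN({}^tG)\to E^2(X)\to0 .
\]
In particular the signed functions determine the cycle $c_2(X)+c_2(Y)=c_2(\NN(G))$ and the unordered pair of isomorphism classes $\{X_{[3]},Y_{[3]}\}$.
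If the $L_U$ generate an ideal of height $\ge3$, then $X\simeq\NN(G)$ and $Y\simeq\NN({}^tG)$.
\end{thm}

Conditions (a) and (b) hold for a generic presentation matrix, and for presentation matrices the conclusion is false if they are simply omitted (\S\ref{subsec:sharp}).
We have not verified them for a specific curve with $X\ne0$.

\subsection{Organization of this paper}

Definitions occupy \S\ref{sec:def}, and \S\ref{sec:app} contains applications.
The local, algebraic and cohomological preparations are in \S\S\ref{sec:local}--\ref{sec:cohom}.
The main results are proved in \S\S\ref{sec:pf12}--\ref{sec:pf4}.

\section{Selmer groups and algebraic $p$-adic $L$-functions}\label{sec:def}

\subsection{The local conditions}

At a prime $\pe\mid p$ of good ordinary reduction, let $D_\pe\subset H_\pe$ be the annihilator of $E(K_{\infty,\pe})\otimes\Q_p/\Z_p$.

Let $\pe$ be signed, let $M^\pe$ be its inertia field in $K_\infty/F$, and put $M_n^\pe=M^\pe(\mu_{p^{n+1}})$.
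Following \cite{Kob} and \cite[Definition 2.3]{Kat2}, $E^\pm(K_{\infty,\pe})$ consists of the points of $E(M_n^\pe\otimes_FF_\pe)$, for varying $n$, whose trace to level $n'+1$ comes from level $n'$ whenever $-1\le n'<n$ and $(-1)^{n'}=\pm1$.
Let $D_\pe^\pm$ and $D_\pe^1$ be the annihilators in $H_\pe$ of $E^\pm(K_{\infty,\pe})\otimes\Q_p/\Z_p$ and $E(M^\pe\otimes_FF_\pe)\otimes\Q_p/\Z_p$.
Put $D_\pe^0=H_\pe$ and $D_\pe^{\rel}=0$.
In the signed case, $D^\delta=\bigoplus_{\pe\in P}D_\pe^{\delta_\pe}$.

At each signed $\pe\notin P$ we fix a sign and write $D_\pe$ for the corresponding $D_\pe^\pm$.
In either case, $\widehat D_\pe$ denotes the saturation of $D_\pe$, that is, the inverse image of $(H_\pe/D_\pe)_{\tor}$.

\subsection{The Selmer groups}

Let $S$ be a finite set of finite primes $v\nmid p$ containing those whose ramification index in $K_\infty/F$ is divisible by $p$.

\begin{defn}\label{defn:Sel}
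The module $\fX_S^{\rel}$ is the Pontryagin dual of the group of classes in $H^1(K_\infty,E[p^\infty])$ that are locally trivial at all $v\nmid p$ outside $S$ and are killed by $D_\pe$ for all $p$-adic $\pe\notin P$.
The module $\widehat\fX^0$ is the dual of the group of classes that are locally trivial at all $v\nmid p$ and at $P$, and are killed by $\widehat D_\pe$ for all $p$-adic $\pe\notin P$.
Duals carry the contragredient action.
\end{defn}

\begin{ass}\label{ass}
\leavevmode
\begin{itemize}
\item[(i)] Each $p$-adic prime $\pe\notin P$ is signed, or is of good ordinary reduction with $E(K_{\infty,\pe})[p]=0$.
\item[(ii)] $E(K_\infty)[p]=0$.
\item[(iii)] $\fX_S^0$ is torsion.
\end{itemize}
\end{ass}

Condition (ii) is automatic if a signed prime exists.
In the signed case, (iii) holds as soon as $\fX_S^\epsilon$ is torsion for one multi-sign $\epsilon$.

\subsection{The $p$-adic $L$-functions}\label{subsec:L}

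By Proposition \ref{prop:pres} below, there is a resolution
\begin{equation}\label{eq:pres}
0\to\RR^a\xrightarrow{\alpha}\RR^{a+l}\to\fX_S^{\rel}\to0,\qquad a\ge1 .
\end{equation}
As in \cite[Proposition 2.1]{Kat1}, define $\Psi:\ext{l}\fX_S^{\rel}\to\RR$ by
\[
\Psi(y_1\wedge\dots\wedge y_l)=\det(\alpha,\tilde y_1,\dots,\tilde y_l),
\]
where $\tilde y_i\in\RR^{a+l}$ is any lift of $y_i$.
We put $\LL=\Psi\circ\ext{l}\phi$.
The assertion on Fitting ideals in \S\ref{sec:intro} is then immediate.
Another resolution multiplies $\LL$ by a unit, since $\Psi$ is the canonical map of loc.~cit.\ followed by a trivialization of the determinant module.

In the signed case, Proposition \ref{prop:basis} provides a basis $e_\pe^+,e_\pe^-$ of $H_\pe$ such that
\begin{equation}\label{eq:d}
d_\pe^+=\tau_\pe e_\pe^++u_\pe e_\pe^-,\qquad d_\pe^-=e_\pe^-
\end{equation}
generate $D_\pe^+$ and $D_\pe^-$.
After ordering $P$, we put
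$\LL^\epsilon=\LL(\bigwedge_\pe d_\pe^{\epsilon_\pe})$ and
$\tL^\epsilon=\LL(\bigwedge_\pe e_\pe^{\epsilon_\pe})$.
Thus the $\LL^\epsilon$ are the functions of \cite{Kat2}, normalized simultaneously.
If $\epsilon(U)$ has the sign $+$ exactly on $U$, multilinearity gives
\begin{equation}\label{eq:tilde}
\tL^{\epsilon(U)}=\Bigl(\prod_{\pe\in U}\tau_\pe\Bigr)^{-1}
\sum_{U'\subset U}\Bigl(\prod_{\pe\in U\setminus U'}(-u_\pe)\Bigr)\LL^{\epsilon(U')}.
\end{equation}

\section{Applications}\label{sec:app}

In this section $\Gal(K_\infty/F)$ has no element of order $p$, the set $S$ is empty and is dropped from the notation, and $P$ consists of all $p$-adic primes.
Then $\fX^0=\widehat\fX^0$ is the dual fine Selmer group.

\subsection{The case of a general base field}

\begin{cor}\label{cor:fine}
Suppose that $E(K_{\infty,\pe})[p]=0$ for all $\pe\mid p$ and that $\fX^0$ is pseudo-null.
Then $\fX^0_{[3]}\simeq\Coker(\Theta_1)_{[3]}$.
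\end{cor}

\begin{proof}
Assumption \ref{ass} holds, and $\fY$ is pseudo-null by Theorem \ref{thm:dual}.
Apply Corollary \ref{cor:main} to $D=H$.
\end{proof}

\subsection{The case of an imaginary quadratic field}

Let $F$ be imaginary quadratic, with $p$ split into two signed primes.
Let $K_\infty$ be obtained by adjoining $\mu_p$ to the $\Z_p^2$-extension of $F$.
Then $l=2$ and $\dim\RR=3$.
Put $\LL^{0,\rel}=\LL(e_{\pe_1}^+\wedge e_{\pe_1}^-)$ and $\LL^{\rel,0}=\LL(e_{\pe_2}^+\wedge e_{\pe_2}^-)$.

\begin{cor}
\leavevmode
\begin{itemize}
\item[(1)]
If $\fX^{0,0}$ is pseudo-null, its maximal finite submodule is isomorphic to that of the cokernel of
\[
\begin{pmatrix}
0&\LL^{0,\rel}&\tL^{++}&\tL^{+-}\\
-\LL^{0,\rel}&0&\tL^{-+}&\tL^{--}\\
-\tL^{++}&-\tL^{-+}&0&\LL^{\rel,0}\\
-\tL^{+-}&-\tL^{--}&-\LL^{\rel,0}&0
\end{pmatrix}.
\]
\item[(2)]
Suppose that $\LL^{+-}$ is not a zero divisor and that $\RR/(\LL^{++},\LL^{+-},\LL^{--})$ is finite.
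Then the order of this ring is
\[
\#\fX^{1,1}\cdot\#\fX^{0,0}\cdot
\#\frac{\RR}{\Fitt(\fX^{+,1})+\Fitt(\fX^{0,-})^\iota}\cdot
\#\frac{\RR}{\Fitt(\fX^{1,-})+\Fitt(\fX^{+,0})^\iota}.
\]
\end{itemize}
\end{cor}

\begin{proof}
Part (1) is Corollary \ref{cor:fine}.
In (2), the three functions lie in $\Fitt(\fY)$, so $\fY$ is finite, and so is its quotient $E^2(\TT_v)$ for $v\nmid p$.
That quotient is induced from a decomposition group of infinite index, so it vanishes.
The residue degrees above $p$ are odd.
Theorem \ref{thm:dual}, applied to the three non-empty choices of $P$, therefore identifies $\fY$, $E^1(\fX^{\rel,-})$, $E^1(\fX^{+,\rel})$ with the $\iota$-twists of $\fX^{0,0}$, $\fX^{0,-}$, $\fX^{+,0}$.
Now use Theorem \ref{thm:chain}(1) at the maximal ideals containing the three functions.
\end{proof}

\section{The structure of the local conditions}\label{sec:local}

\subsection{A normal form}

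Let $\pe$ be signed, and abbreviate $\tau=\tau_\pe$, $u=u_\pe$.
The element $\tau$ is not a zero divisor, and $\RR/(\tau)=\Z_p[[\Gal(M^\pe/F)]]$.
By \cite[Propositions 4.4 and 6.1]{Kat2}, the module $H_\pe$ is free of rank two, each $D_\pe^\pm$ is free of rank one, $D_\pe^-$ is a direct summand, $D_\pe^1=D_\pe^+\oplus D_\pe^-$, and
\begin{equation}\label{eq:plus}
H_\pe/D_\pe^+\simeq\{(x,y)\in\RR\oplus\RR/(\tau)\mid x+uy=0\text{ in }\RR/(\tau)\}.
\end{equation}

\begin{prop}\label{prop:basis}
There is a basis $e_\pe^\pm$ of $H_\pe$ such that the elements \eqref{eq:d} generate $D_\pe^\pm$.
\end{prop}

\begin{proof}
Over a finite unramified extension of $\Q_p$, the formal logarithm and a normal integral basis show that the $p$-completed group of points of $E$ is free of rank one over the group ring.
Dualizing and passing to the limit gives $H_\pe/D_\pe^1\simeq\RR/(\tau)$.
The module \eqref{eq:plus} is generated by $g_1=(\tau,0)$ and $g_2=(-u,1)$, with the single relation $ug_1+\tau g_2=0$.
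Its first Fitting ideal is therefore $(\tau,u)$.

Choose a basis $e,e'$ with $D_\pe^-=\RR e'$, and a generator $xe+ye'$ of $D_\pe^+$.
We have shown that $(x)=(\tau)$ and $(x,y)=(\tau,u)$.
In a finite product of local rings, two generators of a principal ideal differ by a unit, and units of a quotient lift.
Hence $x=c\tau$ and $y=c'u+z\tau$ with $c,c'\in\RR^\times$ and $z\in\RR$.
Take $e_\pe^+=ce+ze'$ and $e_\pe^-=c'e'$.
\end{proof}

\begin{rem}\label{rem:four}
Let $g$ be the residue degree at $\pe$.
The ring $\RR/(\tau,u)$ is non-zero exactly when some mod $p$ character of $\Gal(M^\pe/F)$ sends $\varphi_\pe^2$ to $-1$, that is, when $4\mid g$.
By \eqref{eq:plus}, the torsion submodule of $H_\pe/D_\pe^+$ is the kernel of $u$ on $\RR/(\tau)$.
If $g$ is infinite, this kernel is zero, because $u$ divides the non-zero-divisor $\varphi_\pe^4-1$.
So $D_\pe^+$ is saturated unless $g$ is finite and divisible by $4$.
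\end{rem}

\subsection{Orthogonal complements}

For a $p$-adic prime $\pe\notin P$, local duality identifies $H_\pe$ with the Iwasawa cohomology of $T_pE$, and gives a perfect pairing $\langle\ ,\ \rangle:H_\pe^\iota\times H_\pe\to\RR$.
At finite level it is $\sum_\sigma[\sigma x,y]\sigma$, where $[\ ,\ ]$ is the Tate pairing \cite[\S8.1]{Kat2}.

\begin{prop}\label{prop:orth}
The isomorphism $H_\pe^\iota\simeq H_\pe^*$ carries $\widehat D_\pe^\iota$ onto $(H_\pe/D_\pe)^*$.
The module $E^1(H_\pe/D_\pe)$ is $\RR/(\tau_\pe,u_\pe)$ if $\pe\in P^+$, and is zero otherwise.
\end{prop}

\begin{proof}
If $\pe\notin P^+$, then $D_\pe$ is a direct summand equal to its own orthogonal complement \cite[Propositions 6.1, 8.2 and 8.3]{Kat2}.
Let $\pe\in P^+$.
The formula for $E^1$ follows from \eqref{eq:d}.
Both $\widehat D_\pe^\iota$ and $(H_\pe/D_\pe)^*$ are saturated of rank one, so it suffices to show $\langle D_\pe^+,D_\pe^+\rangle=0$.
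This orthogonality goes back to Kim \cite{Kim}.
It is stated in \cite[Proposition 8.1]{Kat2}, with the details omitted when $4\mid g$, so we give a proof.

By induction from the decomposition group and passage to the limit, we may replace $K_{\infty,\pe}$ by $k_\infty=\bigcup_nk_n$, where $k_n=k(\mu_{p^{n+1}})$ and $k/\Q_p$ is finite unramified.
Let $x=(x_n)$ and $y=(y_n)$ lie in $D_\pe^+$.
Let $n\ge2$ be even, and let $\chi$ be a character of $\Gal(k_n/\Q_p)$ that is non-trivial on $\Gal(k_n/k_{n-1})$.
The span $V_f$ of the Kummer image in $H^1(k_n,T_pE)\otimes\overline\Q_p$ is its own orthogonal complement.
Points of $E(k_n)$ with trace zero to $k_{n-1}$ belong to $E^+$, and their span contains the $\chi^{\pm1}$-components of $V_f$.
As $x_n$ and $y_n$ are orthogonal to these points, their $\chi^{\pm1}$-components are orthogonal to $V_f$, and so lie in $V_f$.
Thus $\chi(\langle x,y\rangle)=0$.
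Every irreducible component of $\Z_p[[\Gal(k_\infty/\Q_p)]]$ carries infinitely many such $\chi$.
The Weierstrass preparation theorem gives $\langle x,y\rangle=0$.
\end{proof}

\section{Algebraic ingredients}\label{sec:alg}

We use the complexes $\CC^k$, $0\le k\le r$, attached to an $s\times(s+r)$ matrix $\psi$ over a noetherian ring \cite[\S A2.6, Theorem A2.10]{Eis}.
Let $\ff$ be the ideal of maximal minors of $\psi$; if proper, it has height at most $r+1$.
Each $\CC^k$ is a free complex of length $r+1$ whose homology is supported on $V(\ff)$.
Its zeroth homology is the quotient ring by $\ff$ for $k=0$, and $\Sym^k\Coker\psi$ for $k\ge1$.
It is a resolution if $\ff$ has grade $r+1$.
The complexes $\CC^k$ and $\CC^{r-k}$ are dual to each other.

\subsection{Exterior powers}

Let $R$ be a reduced Gorenstein ring, and let $\alpha:V\to W$ be an injection of free modules of ranks $a\ge1$ and $a+l$.
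Put $M=\Coker\alpha$ and $Y=\Coker{}^t\alpha=E^1(M)$, and define $\Psi$ as in \S\ref{subsec:L}.
By Laplace expansion its image is $\Fitt(Y)$.
For $1\le k\le l$, let $\Psi_k:\ext{k}M\to(\ext{l-k}M)^*$ be the map induced by $\Psi$.

\begin{prop}\label{prop:ext}
\leavevmode
\begin{itemize}
\item[(1)] The kernel of $\Psi_k$ is $(\ext{k}M)_{\tor}$, and its cokernel is torsion.
\item[(2)] If $\codim Y\ge k+1$, then $\Coker\Psi_k\simeq E^{k+1}(\Sym^kY)$.
\item[(3)] If $\codim Y\ge2$, then $0\to M\to M^{**}\to E^2(Y)\to0$ is exact, and $E^2(Y)_{[3]}=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Over the total ring of fractions, $M$ is free of rank $l$ and $\Psi_k$ is an isomorphism.
The target of $\Psi_k$ is torsion-free.

(2) Take $\CC^k$ for $\psi={}^t\alpha$.
In degrees $k-1$ to $k+2$, its dual is
\[
V\otimes\ext{k-1}W\to\ext{k}W\xrightarrow{\ \omega\wedge\ }\ext{a+k}W\to V^*\otimes\ext{a+k+1}W,
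\]
where $\omega$ is the wedge of the columns of $\alpha$ and the outer maps are given by wedging with $\alpha(V)$.
The first map has cokernel $\ext{k}M$.
Under $\ext{a+k}W\simeq(\ext{l-k}W)^*$, the last map has kernel $(\ext{l-k}M)^*$.
Hence $\Coker\Psi_k\simeq H^{k+1}((\CC^k)^*)$.
All $H_j(\CC^k)$ have codimension $\ge k+1$.
In the spectral sequence $E^i(H_j(\CC^k))\Rightarrow H^{i+j}((\CC^k)^*)$ the terms with $i\le k$ therefore vanish, and the claim follows.

(3) The kernel and cokernel of $M\to M^{**}$ are $E^1(Y)=0$ and $E^2(Y)$ \cite{AB}.
For the last claim we may assume that $R$ is local and $Y\ne0$.
If $f,f'$ is a regular sequence annihilating $Y$, then $E^2(Y)\simeq\Hom(Y,R/(f,f'))$, whose associated primes have height two.
\end{proof}

\subsection{Leading principal minors}\label{subsec:lead}

Let $m,r\ge1$, and let $\Phi$ be a square matrix of size at least $m+r$.
Write $\Phi_{ij}$ for its upper left $(m+i)\times(m+j)$ block and $\ff_{ij}(\Phi)$ for the ideal of maximal minors of that block.
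For $T\subset[r]=\{1,\dots,r\}$, put
\begin{gather*}
I_r(\Phi)=(\det\Phi_{00},\dots,\det\Phi_{rr}),\quad
X_r(\Phi)=\Coker\Phi_{0r},\quad
Y_r(\Phi)=\Coker{}^t(\Phi_{r0}),\\
\fa_T(\Phi)=\sum_{\{i+1,\dots,j\}\subset T}\ff_{ij}(\Phi)
+\sum_{\{i+1,\dots,j\}\cap T=\emptyset}\ff_{ji}(\Phi)\qquad(0\le i<j\le r).
\end{gather*}
Laplace expansion gives
\begin{equation}\label{eq:incl}
\ff_{ij}\subset\ff_{i'j'}\quad\text{and}\quad\ff_{ji}\subset\ff_{j'i'}
\qquad\text{for }i'\le i\le j\le j'.
\end{equation}
In particular $I_r\subset\fa_T$, $\fa_{[r]}=\ff_{0r}$ and $\fa_\emptyset=\ff_{r0}$.

The next lemma is a case of the standard theory of matrix Schubert varieties; on the level of cohomology classes it is Monk's rule.

\begin{lem}\label{lem:generic}
Let $Z$ be a square matrix of indeterminates of size $\nu=m+r+1$, and put $\BB=\Z_p[Z]$.
The $\fa_T(Z)$ are $2^r$ distinct primes of height $r+1$ with Cohen--Macaulay quotients.
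The ideal $I_r(Z)$ is a complete intersection and equals $\bigcap_T\fa_T(Z)$.
\end{lem}

\begin{proof}
We first work over an algebraically closed field.
For a permutation $w\in S_\nu$, put $\rho_w(b,c)=\#\{i\le b\mid w(i)\le c\}$.
Let $I_w$ be generated by the minors of size $\rho_w(b,c)+1$ of the upper left $b\times c$ block of $Z$, for all $b,c$.
By \cite[\S3]{Ful} and \cite[Theorems A and B]{KM}, $I_w$ is the prime ideal of the closure of the double coset $B_-wB_+$, where $B_\mp$ are the lower and upper triangular groups.
Its height is the length of $w$, its quotient ring is Cohen--Macaulay, and these minors form a Gr\"obner basis for an antidiagonal term order.

In such an order, the leading principal minors of sizes $m,\dots,m+r,\nu$ have squarefree, pairwise coprime initial terms.
So $I_r(Z)$ is a radical complete intersection, and $\det Z$ vanishes on none of its components.
Each component is stable under $B_-\times B_+$.
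By the Bruhat decomposition, the components are therefore the $V(I_w)$ such that $w$ has length $r+1$ and preserves none of the sets $\{1,\dots,b\}$ with $m\le b\le m+r$.
These $w$ are the products of the transpositions $s_b=(b,b+1)$, $m\le b\le m+r$, each used once.
As non-adjacent $s_b$ commute, $w$ is determined by the set $T$ of $i\in[r]$ for which $s_{m+i-1}$ is applied before $s_{m+i}$.
Every $T$ occurs.

Follow the letters $1,\dots,\nu$ as the transpositions are applied.
Each gap between consecutive positions is crossed at most once in each direction.
For $b\le c$, it follows that $\rho_w(b,c)=b-1$ if $s_b,s_{b+1},\dots,s_c$ all occur and are applied in this order, and $\rho_w(b,c)=b$ otherwise.
Likewise $\rho_w(c,b)=b-1$ if they are applied in the reverse order, and $\rho_w(c,b)=b$ otherwise.
With \eqref{eq:incl} this gives $I_w=\fa_T(Z)$, and distinct $T$ give distinct $w$.

The Gr\"obner bases show that the Hilbert functions of all these ideals are independent of the field.
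Hence $\BB/I_r(Z)$ and $\BB/\fa_T(Z)$ are flat over $\Z_p$, and the assertions follow from those for the two fibres.
\end{proof}

\begin{prop}\label{prop:chain}
Let $R$ be a Cohen--Macaulay flat $\Z_p$-algebra, and let $\Phi$ be a matrix over $R$ such that $I=I_r(\Phi)$ has height $\ge r+1$.
Let $\qu$ run over the minimal primes of $I$.
\begin{itemize}
\item[(1)]
$\ell_\qu(R/I)=\ell_\qu(X_r(\Phi))+\ell_\qu(Y_r(\Phi))+\sum_{\emptyset\ne T\subsetneq[r]}\ell_\qu(R/\fa_T(\Phi))$.
\item[(2)]
There is an exact sequence $0\to\Sym^rX_r(\Phi)\to\ff_{r0}(\Phi)/I\to\WW\to0$, where $\WW$ has projective dimension $\le r+1$ and $\ell_\qu(\WW)$ is the last sum in {\rm(1)}.
\end{itemize}
\end{prop}

\begin{proof}
Truncate $\Phi$ or pad it with zeros to size $\nu$, and map $\BB\to R$ by $Z\mapsto\Phi$.
Call a finitely generated $\BB$-module $N$ \emph{good} if it is killed by $I_r(Z)$ and has projective dimension $\le r+1$.
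A resolution of $N$ of that length, tensored with $R$, is exact outside $V(I)$.
The acyclicity lemma then gives $\Tor_i^\BB(N,R)=0$ for $i>0$.

We claim that for good $N$,
\begin{equation}\label{eq:length}
\ell_\qu(N\otimes_\BB R)=\sum_T\ell_{\fa_T(Z)}(N)\,\ell_\qu(R/\fa_T(\Phi)).
\end{equation}
Let $\BB'$ be the localization of $R_\qu[Z]$ at the ideal generated by $\qu$ and the $\nu^2$ entries $\mathbf z$ of $Z-\Phi$.
It is flat over $\BB$, and Cohen--Macaulay of dimension $r+1+\nu^2$.
For any finitely generated $N$ killed by $I_r(Z)$, the module $N\otimes_\BB\BB'$ has finite length modulo $\mathbf z$.
Let $\mu(N)$ be its multiplicity with respect to $\mathbf z$, taken in dimension $\nu^2$.
The function $\mu$ is additive and, by flatness, vanishes when $\codim N>r+1$.
A prime filtration gives $\mu(N)=\sum_T\ell_{\fa_T(Z)}(N)\mu(\BB/\fa_T(Z))$.
If $N$ is good, then $N\otimes_\BB\BB'$ is zero or Cohen--Macaulay of dimension $\nu^2$, so $\mu(N)=\ell_\qu(N\otimes_\BB R)$.
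The modules $\BB/\fa_T(Z)$ are good by Lemma \ref{lem:generic}, and \eqref{eq:length} follows.

(1) The module $\BB/I_r(Z)$ is good and has length one at every $\fa_T(Z)$.
The modules $X_r(Z)$ and $Y_r(Z)$ are good, being resolved by $\CC^1$.
They are supported on the primes $\ff_{0r}(Z)$ and $\ff_{r0}(Z)$ respectively.
At these primes a minor of size $m-1$ is a unit, so each module is cyclic there, of length one.
Apply \eqref{eq:length} to these three modules.

(2) Put $\fc=(I_r(Z):\ff_{0r}(Z))=\bigcap_{T\ne[r]}\fa_T(Z)$, so that $\fc\subset\ff_{r0}(Z)$.
The duality between $\CC^0$ and $\CC^r$ gives
\[
\fc/I_r(Z)\simeq\Ext_\BB^{r+1}(\BB/\ff_{0r}(Z),\BB)\simeq\Sym^rX_r(Z).
\]
Linkage preserves the Cohen--Macaulay property \cite[Theorem 21.23]{Eis}, so $\BB/\fc$ is good.
So is $\ff_{r0}(Z)/\fc$, as the kernel of a surjection of good modules.
Therefore
\[
0\to\fc/I_r(Z)\to\ff_{r0}(Z)/I_r(Z)\to\ff_{r0}(Z)/\fc\to0
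\]
stays exact after tensoring with $R$.
The middle term becomes $\ff_{r0}(\Phi)/I$, because $\BB/\ff_{r0}(Z)$ is good.
The last term becomes $\WW$, whose lengths are given by \eqref{eq:length}.
\end{proof}

\subsection{Schur complements}

Let $\Lambda$ be a regular local ring with fraction field $Q$.
Let $\Phi=\left(\begin{smallmatrix}A_1&A_2\\A_3&A_4\end{smallmatrix}\right)$ be a square matrix of size $m+l$ over $\Lambda$, with $A_1$ of size $m$ and $\det A_1\ne0$.
Put $G=A_4-A_3A_1^{-1}A_2$, $X=X_l(\Phi)$ and $Y=Y_l(\Phi)$.

\begin{lem}\label{lem:schur}
If $X$ and $Y$ are pseudo-null, the two sequences of Theorem \ref{thm:signed} exist for this $G$.
\end{lem}

\begin{proof}
The module $M=\Coker\Phi_{l0}$ is torsion-free by Proposition \ref{prop:ext}(3).
So $(x,y)\mapsto y-A_3A_1^{-1}x$ embeds $M$ in $Q^l$.
The last $l$ basis vectors and the last $l$ columns of $\Phi$ generate the submodule $N=\Lambda^l+G\Lambda^l$, and $M/N=X$.
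As $X$ is pseudo-null, $N^{**}=M^{**}$.
The inclusions $N\subset M\subset M^{**}$ give the first sequence.
The same argument for ${}^t\Phi$ gives the second.
\end{proof}

\section{Cohomological interpretations}\label{sec:cohom}

Let $\Sigma$ be a finite set of places containing $S$, the places above $p\infty$, and the primes of bad reduction.
Let $\RG$ be the Iwasawa cohomology complex of $T_pE$ over $K_\infty$ with ramification restricted to $\Sigma$, and let $\RG_v$ be its local counterpart, with cohomology $H_v^i$.
We write $D^{[b,c]}$ for the class of complexes represented by finitely generated projective modules in degrees $b,\dots,c$, and $(-)^*$ for the derived linear dual of a complex.

We recall the following from \cite[\S\S6 and 8]{Kat2} and \cite[Chapter 8]{Nek}.
Both $\RG$ and $\RG_v$ lie in $D^{[0,2]}$, and $H_v^0=0$.
Local duality gives $H_v^1\simeq H^1(K_{\infty,v},E[p^\infty])^\vee$ and $H_v^2\simeq\TT_v$.
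For $v\nmid p$ outside $S$, the module $H_v^1$ is torsion and $\TT_v$ has projective dimension $\le2$.
For a $p$-adic $\pe\notin P$ one has $\RG_\pe\simeq H_\pe[-1]$, and $H_\pe$ and $D_\pe$ are free of ranks $2[F_\pe:\Q_p]$ and $[F_\pe:\Q_p]$.
Finally, compatibly with localization,
\begin{equation}\label{eq:lindual}
\begin{split}
H^{-i}(\RG^*)&\simeq H^i(K_{\infty,\Sigma}/K_\infty,E[p^\infty])^{\vee,\iota},\\
H^{-i}(\RG_v^*)&\simeq H^i(K_{\infty,v},E[p^\infty])^{\vee,\iota},
\end{split}
\end{equation}
where $K_{\infty,\Sigma}$ is the maximal extension of $K_\infty$ unramified outside $\Sigma$.

For finite $v\in\Sigma$, put
\[
C_v=\begin{cases}
\RG_v&(v\in S\cup P),\\
(H_\pe/D_\pe)[-1]&(v=\pe\mid p,\ \pe\notin P),\\
\TT_v[-2]&(\text{otherwise}).
\end{cases}
\]
There are natural maps $\RG_v\to C_v$.
As in \cite[Definition 6.3]{Kat2}, define $C$ by the triangle $C\to\RG\to\bigoplus_vC_v$.

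\begin{prop}\label{prop:pres}
The complex $C$ is represented by a map $\alpha:\RR^a\to\RR^{a+l}$ in degrees $1,2$, which gives the resolution \eqref{eq:pres}.
The module $\fY=\Coker{}^t\alpha$ fits into the sequence of Theorem \ref{thm:dual}.
\end{prop}

\begin{proof}
By \eqref{eq:lindual} and Assumption \ref{ass}(ii), $H^0(\RG^*)=0$, so $\RG\in D^{[1,2]}$.
Each $C_v$ lies in $D^{[0,2]}$, so $C\in D^{[1,3]}$.
Poitou--Tate duality gives a triangle
\[
C\to\bigoplus_{\pe\mid p,\ \pe\notin P}D_\pe[-1]\oplus\bigoplus_{v\in\Sigma\setminus S,\ v\nmid p\infty}H_v^1[-1]
\to\RG(K_{\infty,\Sigma}/K_\infty,E[p^\infty])^\vee[-2].
\]
Hence $H^2(C)=\fX_S^{\rel}$ and $H^3(C)=E(K_\infty)[p^\infty]^\vee=0$.
So $C\in D^{[1,2]}$.
By the Euler characteristic formulas, the rank in degree two exceeds the rank in degree one by $2l+([F:\Q]-l)-[F:\Q]=l$.
Adding an acyclic complex makes both terms free, and this gives $\alpha$.

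Now $\Coker{}^t\alpha=H^{-1}(C^*)$.
Dualizing the defining triangle of $C$, we get an exact sequence
\[
\bigoplus_vH^{-1}(C_v^*)\to H^{-1}(\RG^*)\to\Coker{}^t\alpha\to\bigoplus_vH^0(C_v^*)\to0 .
\]
We examine the three kinds of primes, using \eqref{eq:lindual}.
\begin{itemize}
\item
For $v\in S\cup P$, we have $H^{-1}(C_v^*)=H^{-1}(\RG_v^*)$ and $H^0(C_v^*)=\TT_v^\iota$.
\item
For a $p$-adic $\pe\notin P$, Proposition \ref{prop:orth} identifies $H^{-1}(C_\pe^*)$ with $\widehat D_\pe^\iota\subset H_\pe^\iota$ and computes $H^0(C_\pe^*)=E^1(H_\pe/D_\pe)$.
\item
For the remaining $v$, the map $H^{-1}(C_v^*)\to H^{-1}(\RG_v^*)$ is onto, as its cokernel embeds in $\Hom(H_v^1,\RR)=0$.
Also $H^0(C_v^*)=E^2(\TT_v)$, which is zero at primes of good reduction \cite[Remark 1.4 and \S8.2]{Kat2}.
\end{itemize}
So the first map has cokernel $(\widehat\fX^0)^\iota$, and $\Coker{}^t\alpha$ fits into the required sequence.
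The module $\widehat\fX^0$ is a quotient of $\fX_S^0$, so both ends of that sequence are torsion.
Hence $\alpha$ is injective, and $\Coker{}^t\alpha=E^1(\fX_S^{\rel})$.
\end{proof}

\section{The proofs of the first and second main results}\label{sec:pf12}

Theorem \ref{thm:dual} follows from Proposition \ref{prop:pres} and Remark \ref{rem:four}.
We need one consequence.

\begin{lem}\label{lem:PN}
If $\fY$ is pseudo-null, so is $\fX_S^0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:dual}, the modules $\widehat\fX^0$, $\TT_v$ for $v\in S$, and $\RR/(\tau_\pe,u_\pe)$ for $\pe\in P^+$ are pseudo-null.
Then $u_\pe$ is not a zero divisor in the Cohen--Macaulay ring $\RR/(\tau_\pe)$, so $\widehat D_\pe=D_\pe$ by Remark \ref{rem:four}.
The kernel of $\fX_S^0\to\widehat\fX^0$ is thus a quotient of $\bigoplus_{v\in S}H_v^1$.
Let $v\in S$, and let $\qu$ have height $\le1$.
Both $H^2(\RG_v)=\TT_v$ and $H^0(\RG_v^*)=\TT_v^\iota$ vanish at $\qu$, so $(\RG_v)_\qu\in D^{[1,1]}$.
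Its Euler characteristic is zero, whence $(H_v^1)_\qu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=\fX_S^{\rel}$, and let $\theta$ be the composite
\[
\ext{k}M\xrightarrow{\Psi_k}(\ext{l-k}M)^*\to(\ext{l-k}H)^*.
\]
Then $\Theta_k=\theta\circ\ext{k}\phi$.
The second arrow is injective, since $\Coker\phi$ is torsion.
Proposition \ref{prop:ext}(1) therefore gives an exact sequence
\[
0\to\frac{(\ext{k}M)_{/\tor}}{\sum_i\ext{k}D_i}\to
\frac{(\ext{l-k}H)^*}{\sum_i\Theta_k(\ext{k}D_i)}\to\Coker\theta\to0 .
\]
The left term is torsion because $\fX_S^{D_1}$ is.
So taking torsion submodules preserves exactness, and we obtain the sequence of the theorem with $\EE_k=(\Coker\theta)_{\tor}$.
For $k=l$ we have $\theta=\Psi$, and $\EE_l=\RR/\Fitt(\fY)$.

Suppose $\codim\fY\ge k+1$.
Let $N'$ and $N$ be the kernel and the image of $\ext{l-k}\phi$.
By Lemma \ref{lem:PN}, $(\ext{l-k}M)/N$ is pseudo-null, so $(\ext{l-k}M)^*=N^*$.
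The quotient $(\ext{l-k}H)^*/N^*$ embeds in $(N')^*$ and is torsion-free.
Thus $\EE_k=\Coker\Psi_k$, and Proposition \ref{prop:ext}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $k=n=1$.
By Proposition \ref{prop:ext}(3), $\fX_S^{\rel}$ is torsion-free and $E^2(\fY)_{[3]}=0$.
If $\codim\fY\ge3$, then $E^2(\fY)=0$.
\end{proof}

\section{The proof of the third main result}\label{sec:pf3}

Given $x_1,\dots,x_{2l}\in H$, lift $\phi(x_i)$ to $\tilde x_i\in\RR^{a+l}$.
Put $m=a+l$ and
\begin{equation}\label{eq:Phi}
\Phi=\begin{pmatrix}
\alpha&\tilde x_1\ \cdots\ \tilde x_l&\tilde x_{l+1}\ \cdots\ \tilde x_{2l}\\
0&-1_l&0
\end{pmatrix}.
\end{equation}
Clearing columns with the entries $-1$ gives an equivalence of matrices
\begin{equation}\label{eq:block}
\Phi_{ij}\sim(\alpha,\tilde x_{i+1},\dots,\tilde x_{l+j})\oplus1_i\qquad(0\le i,j\le l).
\end{equation}
In particular $\det\Phi_{ii}=\pm\LL(x_{i+1}\wedge\dots\wedge x_{i+l})$.
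Moreover $Y_l(\Phi)=\fY$, and $X_l(\Phi)=\fX_S^D$ for $D=\sum_i\RR x_i$.

\subsection{The proof of Theorem \ref{thm:chain}}

For $1\le i\le l$, let $x_i$ be the element $d_{\pe_i}^\pm$ selected by $\epsilon_0$, and let $x_{l+i}$ be the other one.
Then $I=I_l(\Phi)$ and $X_l(\Phi)=\fX_S^1$.
For $i<j$, \eqref{eq:block} shows that $\Phi_{ij}$ and $\Phi_{ji}$ present $\fX_S^{\underline\epsilon_{ij}}$ and $\fX_S^{\overline\epsilon_{ij}}$.
Over $\RR_\qu$ the matrix $\Phi_{ji}$ is injective, because its maximal minor $\pm\LL^{\epsilon_i}$ belongs to a system of parameters.
Its transpose therefore presents $E^1(\fX_S^{\overline\epsilon_{ij}})_\qu$, and $\fa_T\RR_\qu=\fa_T(\Phi)\RR_\qu$.

Part (1) is now Proposition \ref{prop:chain}(1) over $\RR_\qu$.
The map $\Psi$ identifies the middle term in part (2) with $\Fitt(\fY)/I=\ff_{l0}(\Phi)/I$.
So part (2) is Proposition \ref{prop:chain}(2) over $\RR$.
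\qed

\subsection{The proof of Theorem \ref{thm:ineq}}

We compare the given family with a chain of local conditions in general position.
Let $R=\RR[t]_{\qu\RR[t]}$, with maximal ideal $\mathfrak m$ and infinite residue field $\kappa$.
The extension $\RR_\qu\to R$ preserves dimensions, lengths and multiplicities.
Write $X$, $Y$, $D$ for the base changes of $\fX_S^1$, $\fY$, $D^1$.
The module $D$ is free of rank $2l$, and the ideal $\fb=\LL(\ext{l}D)$ satisfies
\[
IR\subset\fb\subset\Fitt(X)\cap\Fitt(Y).
\]
There is nothing to prove if $X=Y=0$.
Otherwise $\fb$ and one of the two Fitting ideals are $\mathfrak m$-primary.
The height bound for maximal minors gives $h\le l+1$.
Put $r=h-1$, so that $1\le r\le l$.

We claim that $D$ has a basis $x_1,\dots,x_{2l}$ such that the elements
\[
f_i=\LL(x_{i+1}\wedge\dots\wedge x_{i+l})\qquad(0\le i\le r)
\]
generate a reduction of $\fb$.
Over the total ring of fractions, $\LL$ is the pullback of a determinant on a free module of rank $l$.
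So its coordinates in a basis of $D$ satisfy the Pl\"ucker relations.
Consequently $\Omega=\operatorname{Proj}\bigoplus_j\fb^j/\mathfrak m\fb^j$ is a closed subscheme of the Grassmannian $\mathrm{Gr}(l,2l)_\kappa$, of dimension $h-1$.
The $f_i$ generate a reduction if and only if the corresponding Pl\"ucker coordinates have no common zero on $\Omega$ \cite[Proposition 8.2.4]{HS}.

The maximal minors on consecutive columns of a generic $l\times2l$ matrix have pairwise coprime diagonal terms, so they form a regular sequence.
Our $h$ coordinates therefore cut out a locus of codimension at least $h$ in the Grassmannian.
By Kleiman's theorem \cite[Theorem 2(i)]{Kle}, which holds in every characteristic, a general $\mathrm{GL}_{2l}$-translate of this locus misses $\Omega$.
Since $\kappa$ is infinite, the translating element can be taken in $\mathrm{GL}_{2l}(\kappa)$.
Lifting it to $\mathrm{GL}_{2l}(R)$ proves the claim.

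Form $\Phi$ over $R$ from this basis.
The $f_i$ are a system of parameters of the Cohen--Macaulay ring $R$, so
\[
e_\qu(I)\ge e(\fb)=e(f_0,\dots,f_r)=\ell_{\mathfrak m}(R/I_r(\Phi)).
\]
We expand the right side by Proposition \ref{prop:chain}(1).
The modules $X_r(\Phi)$ and $Y_r(\Phi)$ surject onto $X_l(\Phi)=X$ and $Y_l(\Phi)=Y$.
By \eqref{eq:incl}, each of the remaining $2^r-2$ ideals $\fa_T(\Phi)$ lies in $\ff_{0l}(\Phi)+\ff_{l0}(\Phi)=\Fitt(X)+\Fitt(Y)$.
The inequality follows.
\qed

\section{The proof of the fourth main result}\label{sec:pf4}

\subsection{The proof of Theorem \ref{thm:signed}}

Identify $P$ with $\{1,\dots,l\}$.
Let $x_i$ be the element $e_{\pe_i}^\pm$ selected by $\epsilon_0$, let $x_{l+i}$ be the other one, and view \eqref{eq:Phi} over $\Lambda$.
Then $X_l(\Phi)=X$, $Y_l(\Phi)=Y$ and $\det\Phi_{00}=L_\emptyset$.
The $L_U$ lie in $\Fitt(X)\cap\Fitt(Y)$, and by (a) they have no common prime factor.
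So $X$ and $Y$ are pseudo-null.

The Schur complement $G_0$ of $\Phi_{00}$ satisfies $\phi(x_{l+j})=\sum_i(G_0)_{ij}\phi(x_i)$ in $\fX_S^{\rel}\otimes_\RR Q$.
Hence $L_\emptyset$ times any minor of $G_0$ is, up to sign, a coordinate of $\LL$, and the principal minors give the $L_U$.
So $G_0$ is admissible, and Lemma \ref{lem:schur} gives the two sequences for $G_0$.

If $\Delta\in\mathrm{GL}_l(\Lambda)$, then $\NN(\Delta G_0\Delta^{-1})\simeq\NN(G_0)$, and likewise for the transposes.
The sequences for an arbitrary admissible matrix thus follow from the next proposition.
The remaining assertions follow from Proposition \ref{prop:ext}(3), from the equality $c_2(E^2(Y))=c_2(Y)$ given by local duality, and from the vanishing of $E^2$ on modules of codimension $\ge3$.

\begin{prop}
Under {\rm(a)} and {\rm(b)}, every admissible matrix or its transpose equals $\Delta G_0\Delta^{-1}$ for a diagonal $\Delta\in\mathrm{GL}_l(\Lambda)$.
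\end{prop}

\begin{proof}
Write $G[U,U']$ for submatrices, $G[U]=G[U,U]$, and $J^c=P\setminus J$.
We use the theorem of Hartfiel and Loewy (\cite{HL} for $l=3$, \cite[Theorem 1]{Loe} for $l\ge4$).
It concerns a matrix $G_0$ over a field such that $G_0[J,J^c]\ne0$ for all $\emptyset\ne J\subsetneq P$, and such that $G_0[J,J^c]$ and $G_0[J^c,J]$ never both have rank one when $2\le\#J\le l-2$.
It says that any matrix with the same principal minors is diagonally conjugate to $G_0$ or to ${}^tG_0$.

We check these hypotheses.
If $G_0[J,J^c]=0$, the principal minors factor and $\mathbb{L}_J$ has rank one, contrary to (a).
Suppose that $G_0[J,J^c]=y\,{}^tz$ and $G_0[J^c,J]=z'\,{}^ty'$ for column vectors $y,y',z,z'$.
For $U\subset J$ and $U'\subset J^c$ we then have
\begin{multline*}
\det G_0[U\cup U']=\det G_0[U]\det G_0[U']\\
-\bigl({}^ty'_U\adj(G_0[U])\,y_U\bigr)\bigl({}^tz_{U'}\adj(G_0[U'])\,z'_{U'}\bigr).
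\end{multline*}
So $\mathbb{L}_J$ has rank at most two, which (b) excludes when $2\le\#J\le l-2$.

Thus an admissible $G$, transposed if necessary, is $\Delta G_0\Delta^{-1}$ with $\Delta=\operatorname{diag}(\lambda_1,\dots,\lambda_l)$, $\lambda_i\in Q^\times$ and $\lambda_1=1$.
It remains to show that $\operatorname{ord}_\pi\lambda_i$ is independent of $i$ for each prime element $\pi$ of $\Lambda$.
Suppose not, and let $J\subsetneq P$ be the set of indices where it is minimal.

For $U\subset P$, let $\Pi_U$ be the matrix whose $i$-th column is that of $G_0$ if $i\in U$, and that of $1_l$ otherwise.
Then $\det\Pi_U=L_U/L_\emptyset$.
By (a) we can choose $U$ with $\pi\nmid L_U$.
Put $\Gamma=\Pi_U^{-1}\Pi_{U^c}$.
By Cramer's rule, each entry of $\Gamma$ is $\pm L_\emptyset/L_U$ times a minor of $G_0$ (possibly the empty minor $1$), and so is $\pi$-integral.
The same construction for $G$ yields $\Delta\Gamma\Delta^{-1}$, which is $\pi$-integral as well.
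For $i\in J$ and $j\notin J$ we get
\[
\operatorname{ord}_\pi\Gamma_{ij}\ge\operatorname{ord}_\pi\lambda_j-\operatorname{ord}_\pi\lambda_i>0 .
\]
So $\Gamma$ is block triangular modulo $\pi$, and its principal minors factor along $J$ and $J^c$ modulo $\pi$.
But $\det\Gamma[U']=L_{U\triangle U'}/L_U$, where $\triangle$ is the symmetric difference.
Since $U'\mapsto U\triangle U'$ only permutes the rows and columns of $\mathbb{L}_J$, this matrix has rank at most one modulo $\pi$.
This contradicts (a).
\end{proof}

\subsection{On the hypotheses}\label{subsec:sharp}

The arguments above apply to a square matrix $\Phi$ of size $m+l$, with $X=X_l(\Phi)$, $Y=Y_l(\Phi)$, and the principal minors containing $\Phi_{00}$ in the role of the $L_U$.
The following examples are at this level.
We do not claim that they come from elliptic curves.

\begin{rem}
Let $l\ge3$, and let the entries of $\Phi$ be independent variables.
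For $i\in J$ and $j\notin J$, the element $L_{\{i\}}L_{\{j\}}-L_\emptyset L_{\{i,j\}}$ is, up to sign, a minor of $\mathbb{L}_J$.
By Sylvester's identity it is the product of the two minors of $\Phi$ that border $\Phi_{00}$ by the rows and columns $(m+i,m+j)$ and $(m+j,m+i)$.
These bordered minors are distinct prime elements, and there are at least two pairs $\{i,j\}$.
So (a) holds.

For (b), take distinct $i,i'\in J$ and distinct $j,j'\notin J$.
Specialize $\Phi$ to $1_m\oplus A$, where $A$ has the entry $1$ at $(i,j),(j,i),(i',j'),(j',i')$ and $0$ elsewhere.
Then $\mathbb{L}_J$ has rank $4$.
Finally, the $L_U$ generate an ideal of height $\ge l+1$ by Lemma \ref{lem:generic}.
So all hypotheses of Theorem \ref{thm:signed} hold in the generic case, where $X$ and $Y$ are non-zero.
\end{rem}

\begin{rem}
Let $\Lambda=\Z_p[[t_1,\dots,t_l]]$, $m=1$ and $\Phi=\left(\begin{smallmatrix}p&b\\{}^tc&1_l\end{smallmatrix}\right)$, with row vectors $b,c$.
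Then
\[
L_U=p-\sum_{i\in U}b_ic_i,\qquad X=\Lambda/(p,b_1,\dots,b_l),\qquad Y=\Lambda/(p,c_1,\dots,c_l).
\]
The choices $(b_i,c_i)=(t_i,t_i^3)$ and $(b_i,c_i)=(t_i^2,t_i^2)$ give the same $L_U$.
The length of $X\oplus Y$ is $1+3^l$ for the first and $2^{l+1}$ for the second, and these differ for every $l\ge2$.
So, without a condition such as (a) and (b), the $L_U$ do not determine even the cycle of $X\oplus Y$.

For the second choice, the $L_U$ generate $(p,t_1^4,\dots,t_l^4)$.
This ideal has height $h=l+1$ and multiplicity $4^l=2^l+2^l+(2^{h-1}-2)2^l$.
Hence the inequality of Theorem \ref{thm:ineq} is an equality here, and its coefficient $2^{h-1}-2$ is optimal for matrices.
\end{rem}

\end{document}
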